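\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries Spanning Trees and Isoperimetry in Higher-Dimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the square lattice, every $N$-vertex set with the most spanning trees also has the smallest edge boundary. We show that this principle is false in $\Z^d$ for every $d\ge3$. For a set of volumes $N$ of positive density, all sets of least boundary miss the maximum tree count by a factor of at least $\exp(cN^{1-2/d})$. The planar theorem therefore has no extension from which the conjectured optimality of the cube at volume $n^d$ would follow. We prove that conjecture directly for all order ideals, in every dimension and for all large $n$. The result is quantitative: each edge that an order ideal lacks relative to the cube costs a factor $\exp(\kappa_d-o(1))$, where the constant $\kappa_d$ is explicit and optimal. Both theorems come from a layer-by-layer comparison of Laplacian determinants that needs no planar duality. We do not settle the cube conjecture for arbitrary connected sets.
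\end{abstract}

\section{Introduction}

For a finite connected set $S\subset\Z^d$, write $\tau(S)$ for the number of spanning trees of the induced lattice graph, and let $M_N$ be the largest value of $\tau$ on $N$ vertices. Put $\sigma(S)=d|S|-|E(S)|$, which is half the number of lattice edges leaving $S$. Call $S$ \emph{isoperimetric} if no set of the same size has smaller $\sigma$. We ask how closely the two extremal problems agree.

In the plane, Zhang proved that every maximizer of $\tau$ is isoperimetric, and went on to classify the maximizers for all $N$~\cite[Theorems~1.1 and~1.2]{ZhangPlane}. For $d\ge3$, Zhang conjectured that the cube $Q_n=[n]^d$ is the unique maximizer at volume $n^d$, and proved this among boxes~\cite[Conjecture~6.1 and Corollary~3.3]{ZhangProducts}. The cube is the only isoperimetric set of its volume, so the conjecture would follow from a higher-dimensional version of the planar theorem.

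No such version holds. At most volumes an isoperimetric set has an unfinished face, and the step at the rim of that face lowers the tree count. In the plane the step is a single point, and it costs less than one unit of boundary. In dimension $d$ it has size about $n^{d-2}$. When the face is nearly finished, a slightly elongated box avoids the step and needs much less than $n^{d-2}$ extra boundary. This box, with a small patch added to correct the volume, beats every isoperimetric set.

The cube itself has no step. We prove that it is optimal among order ideals, also called down-sets or $d$-dimensional partitions. These are the compressed sets to which the edge-isoperimetric problem reduces. They include the cube with a single vertex moved, so the comparison must be accurate to a bounded error in a quantity of order $n^d$.

\subsection{Our Contributions}

Let $d\ge3$. The constants $I=I_d$ and $\kappa=\kappa_d$ are the bulk and surface coefficients defined in \eqref{eq:constants}.

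\begin{enumerate}
\item[(1)] \emph{Maximizers need not be isoperimetric} (Theorem~\ref{thm:failure}). For a set of $N$ of positive density, every isoperimetric $N$-vertex set satisfies $\tau(S)\le\exp(-cN^{1-2/d})M_N$. No restriction is placed on the sets considered.
\item[(2)] \emph{The cube conjecture for order ideals} (Theorem~\ref{thm:cube}). For large $n$, the cube is the unique maximizer among order ideals of volume $n^d$, and
\[
\log\tau(Q_n)-\log\tau(S)\ge(\kappa-o(1))\bigl(\sigma(S)-\sigma(Q_n)\bigr).
\]
The coefficient $\kappa$ is best possible.
\item[(3)] \emph{A sharp surface inequality} (Theorem~\ref{thm:surface}). Every centered set with $N$ vertices satisfies $\log\tau(S)\le IN-\kappa\sigma(S)+\log N+d$. Centered sets include all order ideals and all isoperimetric sets.
\end{enumerate}
The second result falls short of the full conjecture in two ways: it does not cover sets other than order ideals, and it requires $n$ to exceed a threshold that we do not compute.

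\subsection{Related Work}

\paragraph{Relation to earlier work.}
The planar problem was recorded by Procaccia and Tucker-Foltz~\cite{PT}, studied by Tapp~\cite{Tapp}, and solved in~\cite{ZhangPlane}. That solution compares a set with its rectangular hull through closed walks in the dual graph. Our Theorem~\ref{thm:notch} is a higher-dimensional counterpart of the hull comparison, proved by a different method. The effect of corners on planar Laplacian determinants appears in Kenyon's expansion~\cite{Kenyon}.

In higher dimensions, \cite{ZhangProducts} orders boxes through their heat traces. It also asks whether the gain from balancing is at least a constant times the decrease in $\sigma$. Theorem~\ref{thm:cube} answers this when the balanced box is a large cube, identifies the asymptotically best constant, and allows any order ideal as the competitor.

Several tools are classical. Lemma~\ref{lem:submodular} is the submodularity of the logarithmic determinant, with the defect written in terms of transfer currents~\cite{BP}. The plane-wave average in the proof of Theorem~\ref{thm:surface} is Kr\"oger's~\cite{Kroger}. Lemma~\ref{lem:approx} is an elementary relative of the stability theorem of Ellis, Friedgut, Kindler, and Yehudayoff~\cite{EFKY}. We also use the exact solution of the edge-isoperimetric problem in $\Z^d$~\cite{AB,AL}; see~\cite{AC} for a detailed treatment of $d=3$.

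\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts about boundaries, cylinders, and boxes. Section~\ref{sec:layers} develops the layer comparisons. Section~\ref{sec:cube} applies them to the cube, and Section~\ref{sec:failure} to isoperimetric sets. Section~\ref{sec:remarks} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and identify a finite subset of $\Z^d$ with its induced graph. Constants $C,c>0$ depend only on $d$ and may change from line to line. For $d\ge3$, put $\gamma=(d-2)/(d-1)$.

\subsection{Boundaries and centered sets}

The number $\sigma(S)$ counts the maximal runs of $S$ along coordinate lines. It is therefore at least the total size of the $d$ coordinate projections, and the Loomis--Whitney inequality~\cite{LW} gives
\begin{equation}\label{eq:LW}
\sigma(S)\ge d|S|^{1-1/d}.
\end{equation}

\begin{definition}
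A finite set $S\subset\Z^d$ is \emph{centered at} $o$ if, for every $x\in S$, it contains the box with opposite corners $o$ and $x$. An \emph{order ideal} is a nonempty subset of $\Z_{\ge1}^d$ centered at $(1,\ldots,1)$.
\end{definition}

A nonempty centered set is connected. Its layers $S_k=\{y\in\Z^{d-1}:(y,k)\in S\}$ are centered, and they shrink as $k$ moves away from $o_d$. Hence
\begin{equation}\label{eq:slices}
\sigma(S)=|S_{o_d}|+\sum_k\sigma(S_k),
\end{equation}
where $\sigma(S_k)$ is computed in $\Z^{d-1}$. The same holds in each coordinate direction.

Let $R$ be a box containing $o$. Then $S\cap R$ is centered, and it arises from $S$ by repeatedly deleting an outermost layer. For $d\ge3$, deleting a layer $T$ lowers $\sigma$ by $\sigma(T)\ge|T|^\gamma$. Since $t^\gamma$ is subadditive,
\begin{equation}\label{eq:outside}
\sigma(S)\ge\sigma(S\cap R)+|S\setminus R|^\gamma.
\end{equation}
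The number $\ell=\sigma(R)-\sigma(S\cap R)$ counts the \emph{missing lines}, that is, the coordinate lines of $R$ that avoid $S$. If all sides of $R$ are at least $n/2$, then
\begin{equation}\label{eq:lines}
\ell\le 2d\,|R\setminus S|/n.
\end{equation}

\subsection{Determinants and cylinders}

For a graph $G$ with Laplacian $L_G$ and for $\mu>0$, let $f_\mu(G)=\log\det(\mu+L_G)$, with $f_\mu(\varnothing)=0$. For connected $G$, the Matrix--Tree Theorem gives
\[
q(G):=\log\bigl(|G|\,\tau(G)\bigr)=\lim_{\mu\downarrow0}\bigl(f_\mu(G)-\log\mu\bigr),
\qquad q(G)\le f_\mu(G)-\log\mu.
\]
We use three elementary facts. Adding a vertex, with any edges, raises $f_\mu$ by at least $\log\mu$. Passing to a connected supergraph does not decrease $q$. Adding an edge to a connected graph multiplies $\tau$ by one plus the effective resistance between its ends, hence by at most one plus their distance.

\begin{lemma}\label{lem:submodular}
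Let a graph have vertex set $X\sqcup W\sqcup Y$ and no edge between $W$ and $Y$. Let $H_{s,t}$ be $\mu$ plus its Laplacian, where the edges meeting $W$ have weight $s$ and the edges meeting $Y$ have weight $t$. Then
\[
\bigl[f_\mu(X\cup W)-f_\mu(X)\bigr]-\bigl[f_\mu(X\cup Y\cup W)-f_\mu(X\cup Y)\bigr]
=\int_0^1\!\!\int_0^1\sum_{e,e'}\bigl(b_e^{\mathsf T}H_{s,t}^{-1}b_{e'}\bigr)^2\,ds\,dt\ge0.
\]
Here $e$ runs over the edges meeting $W$, $e'$ over those meeting $Y$, and $b_e$ is the signed incidence vector.
\end{lemma}

\begin{proof}
The integrand equals $-\partial_s\partial_t\log\det H_{s,t}$. At the four corners of the square, the contributions of the isolated vertices cancel.
\end{proof}

Let $\Lambda_j$ be a sum of $j$ independent copies of $2-2\cos\theta$, with $\theta$ uniform on the circle. Define
\begin{equation}\label{eq:constants}
I_d(\mu)=\E\log(\mu+\Lambda_d),\qquad
\kappa_d(\mu)=\frac12\,\E\log\frac{\mu+4+\Lambda_{d-1}}{\mu+\Lambda_{d-1}},
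\end{equation}
and, for $d\ge2$, write $I=I_d(0)$ and $\kappa=\kappa_d(0)$. In dimension two, $\kappa=\arsinh(1)$ is the planar boundary coefficient of~\cite{ZhangPlane}. Our estimates are stated in terms of the remainder
\[
\Phi(S)=q(S)-I|S|+\kappa\sigma(S).
\]

Put
\[
z(x)=\arcosh(1+x/2)=\E\log(x+\Lambda_1),\qquad \beta(x)=\frac12\log\frac{x}{x+4},
\]
and note that $z(x)\le\sqrt x$. For $T\subset\Z^{d-1}$, let
\[
\psi_\mu(T)=\Tr z(\mu+L_T)=\E f_{\mu+\Lambda_1}(T).
\]
The path on $b$ vertices has $\det(x+L)=x\sinh(bz(x))/\sinh z(x)$; see \cite[Lemma~2.2]{ZhangProducts}. Summing the logarithm over the spectrum of $T$ gives
\begin{equation}\label{eq:cylinder}
f_\mu(T\times[b])=b\,\psi_\mu(T)+\Tr\beta(\mu+L_T)+\Tr\log\bigl(1-e^{-2bz(\mu+L_T)}\bigr).
\end{equation}

\subsection{Boxes}

For a box $R$, let $e_j(R)$ be the $j$th elementary symmetric function of its side lengths. Thus $e_d(R)=|R|$ and $e_{d-1}(R)=\sigma(R)$.

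\begin{lemma}\label{lem:box}
Let $d\ge3$. There are constants $w_2,\ldots,w_{d-1}>0$ such that every box with sides in $[n/2,2n]$, $n\ge2$, satisfies
\[
\Phi(R)=-\sum_{j=2}^{d-1}w_j\,e_{d-j}(R)+O(\log n).
\]
In particular, $\Phi(R)=\Phi(Q_n)+o(n^{d-2})$ when all sides are $n+o(n)$.
\end{lemma}

\begin{proof}
Let $X_t$ be the walk on $\Z$ that jumps to each neighbor at rate one. Put $p=p(t)=\Pr(X_t=0)$ and $u=u(t)=\Pr(X_t\text{ is odd})=(1-e^{-4t})/2$. By the method of images, the heat trace of the path on $m$ vertices is
\[
h(m,t)=mp+u+r_m(t),\qquad r_m(t)=m\sum_{k\ne0}\Pr(X_t=2km).
\]
The probabilities $\Pr(X_t=k)$ decrease in $|k|$. Hence, by Markov's inequality for $X_t^{2d}$,
\[
0\le r_m(t)\le\Pr(|X_t|>m)\le C(t+t^d)m^{-2d}.
\]
If $R$ has sides $n_1,\ldots,n_d$, then
\[
q(R)=\int_0^\infty\Bigl[|R|e^{-t}+(1-e^{-t})-\prod_ih(n_i,t)\Bigr]\frac{dt}t.
\]
For $t\ge n^2$ we have $h(n_i,t)-1\le Ce^{-t/n^2}$, so that range contributes $O(1)$. For $t\le n^2$ we have $h(n_i,t)\le Cn(1+t)^{-1/2}$, so discarding the terms $r_{n_i}$ changes the integral by $O(1)$. The product that remains is $\sum_ju^jp^{d-j}e_{d-j}(R)$.

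Use $p=\E e^{-t\Lambda_1}\le Ct^{-1/2}$ to extend the integrals back to infinity. The term $j=0$, together with $|R|e^{-t}$, gives $I|R|+O(1)$. For $1\le j<d$ we get $-w_je_{d-j}(R)+O(1)$, where $w_j=\int_0^\infty u^jp^{d-j}\,dt/t$. Frullani's integral gives $w_1=\kappa$. The terms $j=d$ and $1-e^{-t}$ contribute $O(\log n)$ on $[0,n^2]$.
\end{proof}

We also need an arithmetic identity. If $R$ has sides $n+a_i$ with $a_i=O(\sqrt n)$, then expanding $|R|$ and $\sigma(R)$ in the $a_i$ gives
\begin{equation}\label{eq:sidesum}
n\bigl(\sigma(R)-\sigma(Q_n)\bigr)-(d-2)\bigl(|R|-n^d\bigr)=n^{d-1}\sum_ia_i+O(n^{d-3/2}).
\end{equation}
The quadratic terms cancel in this combination.

\section{Layer Comparisons for Centered Sets}\label{sec:layers}

We prove two inequalities. The first bounds a centered set by its volume and boundary.

\begin{theorem}[Surface inequality]\label{thm:surface}
For every $d\ge1$, every $\mu>0$, and every centered $S\subset\Z^d$,
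\begin{equation}\label{eq:surface}
f_\mu(S)\le I_d(\mu)|S|-\kappa_d(\mu)\sigma(S).
\end{equation}
If $d\ge2$ and $S\ne\varnothing$, then $\Phi(S)\le2\log|S|+d$.
\end{theorem}

The second compares a centered set with a box containing it. It is exact when the two coincide, and it detects steps on the faces of the box.

\begin{definition}
Let $S\subset G\times[b]$ be centered at $o$. A \emph{step edge} is an edge of $G\times[b]$ with exactly one end in $S$ that lies in a layer $k\in\{1,b\}\setminus\{o_d\}$ with $|S_k|\ge2$. Write $\st(S)$ for the number of step edges, and put $c_0=\frac14(4d+2)^{-14}$.
\end{definition}

\begin{theorem}[Comparison with a box]\label{thm:notch}
Let $d\ge2$, and let $S\ne\varnothing$ be a centered subset of a box $R=G\times[b]$, with $\ell$ missing lines. Then
\[
q(R)-q(S)\ge I\bigl(|R\setminus S|-\ell\bigr)+c_0\st(S).
\]
Consequently $\Phi(S)\le\Phi(R)+I\ell-c_0\st(S)$.
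\end{theorem}

\subsection{Sweeping a cylinder}

We carve $S$ out of a cylinder, working from the two ends toward the center. Each deletion costs at least as much as it would in an infinitely long cylinder, where translation invariance determines the cost exactly.

\begin{lemma}\label{lem:sweep}
Let $G\subset\Z^{d-1}$ be finite, and let $S\subset G\times[b]$ be centered at $o$, with $o_d\in[b]$. Put $S^+=S\cup(G\times\{o_d\})$. Then
\[
f_\mu(G\times[b])-f_\mu(S^+)\ge\sum_{k\ne o_d}\bigl(\psi_\mu(G)-\psi_\mu(S_k)\bigr).
\]
If $\mu\le1$, the term $c_0\st(S)$ may be added to the right side.
\end{lemma}

\begin{proof}
Delete the sets $(G\setminus S_k)\times\{k\}$ for $k=b,b-1,\ldots,o_d+1$, and then for $k=1,\ldots,o_d-1$. By symmetry it suffices to estimate one deletion with $k>o_d$. Put $T=S_k$, let $W$ be the deleted set, and let $X$ be what remains afterwards. Layer $k-1$ of $X$ is all of $G$, and every layer of $X$ above $k$ is contained in $T$.

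\emph{The cost of one layer.} Fix a large integer $m$ and let
\[
Z_a=(G\times[a])\cup(T\times\{a+1,\ldots,m\}).
\]
For $b\le a\le m-b$, translate $X\cup W$ so that layer $k$ is at height $a$. Then $X\cup W\subset Z_a$ and $Z_a\setminus W=Z_{a-1}$. Every neighbor of $W$ in $Z_a$ lies in $X\cup W$. Lemma~\ref{lem:submodular}, with $Y=Z_a\setminus(X\cup W)$, gives
\begin{equation}\label{eq:onelayer}
f_\mu(X\cup W)-f_\mu(X)\ge f_\mu(Z_a)-f_\mu(Z_{a-1}).
\end{equation}
Summed over $a$, the right side telescopes to $f_\mu(Z_{m-b})-f_\mu(Z_{b-1})$. These two sets differ from $G\times[m]$ and $T\times[m]$, respectively, by a bounded number of vertices. By \eqref{eq:cylinder}, the sum is $m(\psi_\mu(G)-\psi_\mu(T))+O(1)$ as $m\to\infty$. Dividing by $m$ shows that the deletion costs at least $\psi_\mu(G)-\psi_\mu(T)$.

\emph{The gain from a step edge.} Suppose that $k=b$, $|T|\ge2$, and $\mu\le1$. We show that each step edge in this layer adds at least $c_0$ to the slack in \eqref{eq:onelayer}, for every $a$.

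Let $e=uv$ be such an edge, with $u\in X$ and $v\in W$. Superscripts $+$ and $-$ denote the vertices one layer up and down. Since $k=b$, the vertex $u^+$ lies in $Y$; let $e'=uu^+$. Take $s,t\ge1/2$ in Lemma~\ref{lem:submodular}, write $H=H_{s,t}$, and put $\phi=H^{-1}(\delta_u-\delta_v)$. The diagonal entries of $H$ are at most $2d+1$, so the Cauchy--Schwarz inequality gives
\[
\phi(u)-\phi(v)=b_e^{\mathsf T}H^{-1}b_e\ge\frac1{H_{uu}}\ge\frac1{2d+1}.
\]
The function $\phi$ is nonzero and sums to zero, so its maximum is positive. At a positive maximum we have $H\phi>0$, so the maximum is attained at $u$. Thus $g=\phi(u)-\phi$ is nonnegative and satisfies $Hg\ge0$ away from $u$. It follows that $g(x)\ge g(y)/(4d+2)$ whenever $x\ne u$ and $y$ is a neighbor of $x$.

The layer $T$ is connected, so $u$ has a neighbor $w\in X$ in the same layer. Apply the last inequality along the path
\[
u^+,\ w^+,\ w,\ w^-,\ u^-,\ v^-,\ v.
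\]
This gives $|b_e^{\mathsf T}H^{-1}b_{e'}|=g(u^+)\ge(4d+2)^{-7}$. The pair $(e,e')$ therefore contributes at least $c_0$ to the integral in Lemma~\ref{lem:submodular}. Different step edges give different pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We prove \eqref{eq:surface} by induction on $d$, for all $\mu$ at once. In dimension zero it is an identity, with $\sigma=0$. Averaging the statement in dimension $d-1$ over the shift $\mu+\Lambda_1$ gives
\begin{equation}\label{eq:psi}
\psi_\mu(T)\le I_d(\mu)|T|-\kappa_d(\mu)\sigma(T)
\end{equation}
for every centered $T\subset\Z^{d-1}$.

Let $S\ne\varnothing$, and apply Lemma~\ref{lem:sweep} with $G=S_{o_d}$, so that $S^+=S$. The last term of \eqref{eq:cylinder} is negative, so
\[
f_\mu(S)\le\sum_k\psi_\mu(S_k)+\Tr\beta(\mu+L_G).
\]
To bound the trace, use the unit vectors $v_\xi(y)=|G|^{-1/2}e^{i\xi\cdot y}$, with $\xi$ uniform on the $(d-1)$-dimensional torus. They satisfy
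\[
|G|\,\E\,v_\xi v_\xi^*=\mathrm{Id},\qquad v_\xi^*L_Gv_\xi\le\sum_j(2-2\cos\xi_j).
\]
The function $\beta$ is increasing and concave. Jensen's inequality therefore gives
\[
\Tr\beta(\mu+L_G)\le|G|\,\E\beta(\mu+\Lambda_{d-1})=-\kappa_d(\mu)|G|.
\]
Together with \eqref{eq:psi} and \eqref{eq:slices}, this proves \eqref{eq:surface}.

For $j\ge1$ we have $\E\log(1+\mu/\Lambda_j)\le z(\mu)\le\sqrt\mu$. Hence $I_d(\mu)\le I+\sqrt\mu$ and $\kappa_d(\mu)\ge\kappa-\sqrt\mu/2$ when $d\ge2$. Take $\mu=|S|^{-2}$ and use $\sigma(S)\le d|S|$ to obtain the bound on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notch}]
We first prove by induction on $d$ that, for all $\mu>0$,
\begin{equation}\label{eq:notchmass}
f_\mu(R)-f_\mu(S)\ge I_d(\mu)|R\setminus S|-\bigl(I_d(\mu)-\log\mu\bigr)\ell.
\end{equation}
Here $S$ is allowed to be empty, with any point of $R$ as its center. In dimension zero this is an identity.

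Let $\ell'$ be the number of missing lines in direction $d$. Then $|S^+\setminus S|=\ell'$, and each of the other missing lines lies in a single layer. Apply Lemma~\ref{lem:sweep}, and bound each summand by the induction hypothesis at the shift $\mu+\Lambda_1$. This gives
\begin{equation}\label{eq:notchstep}
f_\mu(R)-f_\mu(S^+)\ge I_d(\mu)\bigl(|R\setminus S|-\ell'\bigr)-\bigl(I_d(\mu)-I_1(\mu)\bigr)(\ell-\ell').
\end{equation}
Since $f_\mu(S^+)-f_\mu(S)\ge\ell'\log\mu$ and $I_1(\mu)\ge\log\mu$, inequality \eqref{eq:notchmass} follows.

Now let $S\ne\varnothing$. For $\mu\le1$ we may add $c_0\st(S)$ to the right side of \eqref{eq:notchstep}. Let $\mu\downarrow0$, and use $I_1(0)=0$ and $q(S^+)\ge q(S)$. This gives the first assertion. The second follows because $\sigma(S)\le\sigma(R)$.
\end{proof}

\subsection{Removing the layers outside a box}

For an order ideal, every layer rests on a full column. We use this to discard the part of the set outside a box.

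\begin{lemma}\label{lem:strip}
Let $d\ge3$, let $S$ be an order ideal, and let $R=[n_1]\times\cdots\times[n_d]$ have all sides at least $m>0$. Then
\[
\Phi(S)\le\Phi(S\cap R)+\frac{\sigma(S)-\sigma(S\cap R)}m+\frac{|S\setminus R|}{m^2}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the deletion of a top layer $W=T\times\{k\}$ with $k\ge2$ and $k-1\ge m$. This deletion lowers $\sigma$ by $\sigma(T)$. Apply Lemma~\ref{lem:submodular} with $X=T\times[k-1]$ and $Y=S\setminus(X\cup W)$ to get
\[
f_\mu(S)-f_\mu(S\setminus W)\le f_\mu(T\times[k])-f_\mu(T\times[k-1]).
\]
For $0<x<1$, the arithmetic--geometric mean inequality gives
\[
\frac{1-x^k}{1-x^{k-1}}=1+\frac{x^{k-1}}{1+x+\cdots+x^{k-2}}\le1+\frac{x^{k/2}}{k-1}.
\]
By \eqref{eq:cylinder}, the increment is therefore at most $\psi_\mu(T)+(k-1)^{-1}\Tr e^{-kz(L_T)}$.

Keep only the edges of $T$ in one coordinate direction. This lowers every eigenvalue and leaves at most $\sigma(T)$ paths. On a path with $r$ vertices, the eigenvalues have
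\[
z=2\arsinh\sin\frac{\pi j}{2r}\ge\frac jr,\qquad 0\le j<r,
\]
so the path contributes at most $1+r/k$ to the trace. Hence $\Tr e^{-kz(L_T)}\le\sigma(T)+|T|/k$. Now use \eqref{eq:psi} and let $\mu\downarrow0$:
\[
\Phi(S)-\Phi(S\setminus W)\le\frac{\sigma(T)}m+\frac{|T|}{m^2}.\qedhere
\]
\end{proof}

\subsection{Approximation by a box}

\begin{lemma}\label{lem:approx}
Let $d\ge3$ and $0\le\delta\le K$. Let $S$ be centered at $o$, put $\nu=|S|^{1/d}$, and suppose that
\[
\sigma(S)\le d\nu^{d-1}+\delta\nu^{d-2}.
\]
If $\nu$ is sufficiently large in terms of $K$ and $d$, there is a box $R\ni o$ with sides $\nu+O_K(\sqrt\nu)$ such that $|S\triangle R|\le C\delta\nu^{d-1}$. The constant $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Slice $S$ in direction $i$. Let $G_i$ be the layer through $o$, let $v=|G_i|$, and let $x_kv$ be the size of layer $k$, so that $0\le x_k\le1$. By \eqref{eq:slices} and \eqref{eq:LW},
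\[
\sigma(S)\ge\bigl[v+(d-1)\nu^dv^{\gamma-1}\bigr]+(d-1)v^\gamma\sum_k(x_k^\gamma-x_k).
\]
The bracket is convex in $v$ and has the nondegenerate minimum $d\nu^{d-1}$ at $v=\nu^{d-1}$. Hence $v=\nu^{d-1}(1+O_K(\nu^{-1/2}))$. Since $x^\gamma-x\ge c\min(x,1-x)$ on $[0,1]$, we also get $\sum_k\min(x_k,1-x_k)\le C\delta$.

The set $J_i=\{k:x_k\ge1/2\}$ is an interval containing $o_i$. Let $Z_i$ be the cylinder with base $G_i$ and range $J_i$ in direction $i$. Then
\[
|S\triangle Z_i|\le C\delta\nu^{d-1},\qquad |J_i|=\nu+O_K(\sqrt\nu).
\]
Put $R=J_1\times\cdots\times J_d$. Then $|S\setminus R|\le\sum_i|S\setminus Z_i|\le C\delta\nu^{d-1}$.

To bound $R\setminus S$, take two independent uniform points of $R$ and turn the first into the second one coordinate at a time. Each intermediate point is uniform in $R$. If the change of coordinate $i$ moves the point from $S$ to its complement, then the new point lies in $Z_i\setminus S$. Therefore
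\[
\frac{|S\cap R|}{|R|}\cdot\frac{|R\setminus S|}{|R|}\le\sum_i\frac{|Z_i\setminus S|}{|R|}.
\]
For large $\nu$ we have $|S\cap R|\ge|R|/2$, which gives the required bound.
\end{proof}

\section{The Cube among Order Ideals}\label{sec:cube}

For sets of equal volume, $\sigma(S)-\sigma(Q_n)$ is the number of edges that $S$ lacks relative to the cube. The next theorem charges asymptotically the full surface coefficient for each of them.

\begin{theorem}\label{thm:cube}
Let $d\ge3$ and $0<\eta<\kappa$. For all $n\ge n_0(d,\eta)$, every order ideal $S\subset\Z^d$ with $n^d$ vertices satisfies
\[
\log\tau(Q_n)-\log\tau(S)\ge(\kappa-\eta)\bigl(\sigma(S)-\sigma(Q_n)\bigr),
\]
and $\tau(S)<\tau(Q_n)$ unless $S=Q_n$. The statement is false if $\kappa-\eta$ is replaced by any constant larger than $\kappa$.
\end{theorem}

\begin{proof}
Put $D=\sigma(S)-\sigma(Q_n)$, which is nonnegative by \eqref{eq:LW}. Since
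\[
\log\tau(Q_n)-\log\tau(S)=\kappa D+\Phi(Q_n)-\Phi(S),
\]
we must show that $\Phi(S)-\Phi(Q_n)\le\eta D$. We choose a large $K$ and a small $\varepsilon$ in terms of $d$ and $\eta$, and then take $n$ large.

\emph{Large excess: $D\ge Kn^{d-2}$.} Theorem~\ref{thm:surface} and Lemma~\ref{lem:box} give $\Phi(S)-\Phi(Q_n)\le Cn^{d-2}$. This is at most $\eta D$ once $K\ge C/\eta$.

\emph{Intermediate excess: $\varepsilon n^{d-2}\le D\le Kn^{d-2}$.} Lemma~\ref{lem:approx} gives a box $R=\prod_i[n_i]$ with $n_i=n+O_K(\sqrt n)$ and $|R\setminus S|\le CKn^{d-1}$. If $(m,\ldots,m)\notin S$, then $S$ misses every point of $R$ whose coordinates are all at least $m$. Hence $S\supset Q_m$ for some $m=n-O_K(n^{1-1/d})$.

We have $\sigma(S)-\sigma(Q_m)=o(n^{d-1})$ and $|S\setminus Q_m|=o(n^d)$. Lemmas~\ref{lem:strip} and~\ref{lem:box} give
\[
\Phi(S)\le\Phi(Q_m)+o(n^{d-2})=\Phi(Q_n)+o(n^{d-2}),
\]
which suffices.

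\emph{Small excess: $D\le\varepsilon n^{d-2}$.} Take $R$ from Lemma~\ref{lem:approx}, and put
\[
S_0=S\cap R,\qquad A=R\setminus S,\qquad B=S\setminus R.
\]
Then $|A|,|B|\le C\varepsilon n^{d-1}$. With $\theta=(C\varepsilon)^{1/(d-1)}$, it follows that $|B|/n\le\theta|B|^\gamma$. By \eqref{eq:LW}, $\sigma(S_0)\ge\sigma(Q_n)-d|B|/n$, so \eqref{eq:outside} gives $D\ge|B|^\gamma-d|B|/n$. For small $\varepsilon$ we conclude that
\begin{equation}\label{eq:small}
|B|^\gamma\le2D,\qquad |B|/n\le2\theta D,\qquad\sigma(S)-\sigma(S_0)\le2D.
\end{equation}

Next we show that $R$ is no larger than the cube. By \eqref{eq:lines}, $\sigma(R)\le\sigma(Q_n)+C\varepsilon n^{d-2}$, while $|R|\ge n^d-C\varepsilon n^{d-1}$. Identity \eqref{eq:sidesum} shows that the integer $\sum_i(n_i-n)$ is less than one, so the sides of $R$ sum to at most $dn$. Hence either $R=Q_n$ or $|R|\le n^d-n^{d-2}$. In both cases $|A|=|B|-(n^d-|R|)\le|B|$.

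Lemma~\ref{lem:strip}, Theorem~\ref{thm:notch}, \eqref{eq:lines}, and \eqref{eq:small} now give
\[
\Phi(S)\le\Phi(S_0)+CD/n\le\Phi(R)+C|B|/n+CD/n\le\Phi(R)+C(\theta+1/n)D.
\]
If $R=Q_n$, this is the required bound once $\varepsilon$ is small and $n$ is large.

If $R\ne Q_n$, then $|B|\ge n^d-|R|\ge n^{d-2}$, so $\log n=o(D)$ by \eqref{eq:small}. The arithmetic--geometric mean inequality gives
\[
e_j(R)\ge\binom dj|R|^{j/d}\ge e_j(Q_n)\bigl(1-|B|/n^d\bigr).
\]
By Lemma~\ref{lem:box}, $\Phi(R)-\Phi(Q_n)\le C|B|/n^2+C\log n=o(D)$, and the required bound follows again.

\emph{Uniqueness and sharpness.} If $D=0$, then $B=\varnothing$ by \eqref{eq:small}. Hence $|R|\ge n^d$, which forces $S=R=Q_n$. Every other order ideal has $D\ge1$ and so has fewer spanning trees.

For sharpness we use the planar example of~\cite{ZhangProducts}. Let $n=m(m+1)$ and $S=[m^2]\times[(m+1)^2]\times[n]^{d-2}$. Then $D=n^{d-2}$, and Lemma~\ref{lem:box} gives $\log\tau(Q_n)-\log\tau(S)=(\kappa+o(1))D$.
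\end{proof}

\section{Maximizers Need Not Be Isoperimetric}\label{sec:failure}

We now return to arbitrary connected sets, at volumes slightly below a perfect power.

\begin{theorem}\label{thm:failure}
For every $d\ge3$ there are $\varepsilon,c>0$ with the following property. If $n$ is sufficiently large and
\[
n^d-2\varepsilon n^{d-1}\le N\le n^d-\varepsilon n^{d-1},
\]
then every isoperimetric set $S\subset\Z^d$ with $N$ vertices satisfies
\[
\tau(S)\le e^{-cn^{d-2}}M_N.
\]
In particular, for a set of $N$ of density $\varepsilon/d$, no maximizer of $\tau$ is isoperimetric.
\end{theorem}

We prove a lower bound for $M_N$ by constructing a set with no long step, and an upper bound for isoperimetric sets by showing that each has many step edges.

\subsection{Isoperimetric sets}

Let $\sigma_d(N)$ be the least value of $\sigma$ on $N$-vertex subsets of $\Z^d$. We use the following known result.

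\begin{theorem}[{\cite{AB,AL}}]\label{thm:AB}
In every dimension $d$ there is a nested sequence $C_d(1)\subset C_d(2)\subset\cdots$ of isoperimetric sets with $|C_d(N)|=N$. If $d\ge2$, $n\ge2$, and $N=(n-1)n^{d-1}+w$ with $1\le w\le n^{d-1}$, then $C_d(N)$ is congruent to $[n]^{d-1}\times[n-1]$ with a copy of $C_{d-1}(w)$ placed on its top face.
\end{theorem}

For $d\ge3$ we have $\sigma_{d-1}(w)=(d-1)w^\gamma+O(n^{d-3})$. The lower bound is \eqref{eq:LW}, and the upper bound holds for any order ideal inside the cube of side $\lceil w^{1/(d-1)}\rceil$. Hence, uniformly for $0\le x\le1/2$,
\begin{equation}\label{eq:profile}
\sigma_d(n^d-xn^{d-1})=dn^{d-1}-g(x)n^{d-2}+O(n^{d-3}),\qquad g(x)=(d-1)\bigl[1-(1-x)^\gamma\bigr].
\end{equation}
On this range $0\le g'\le C$ and $g(x)\ge(d-2)x+x^2/4$.

\begin{lemma}\label{lem:centered}
Every isoperimetric set is centered.
\end{lemma}

\begin{proof}
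Slice $S$ in direction $i$. Let $v_k$ be the layer sizes, and let $o_i$ be the index of a largest layer. If $S$ has $r$ runs in direction $i$, then $r\ge v_{o_i}$ and
\[
\sigma(S)\ge r+\sum_k\sigma_{d-1}(v_k).
\]
Stacking the sets $C_{d-1}(v_k)$ in decreasing order of size gives a set of the same volume with $\sigma=v_{o_i}+\sum_k\sigma_{d-1}(v_k)$. Hence $r=v_{o_i}$, so every run in direction $i$ meets layer $o_i$. This holds for each $i$, so moving any coordinate of a point of $S$ toward $o_i$ keeps the point in $S$.
\end{proof}

\subsection{A competitor without a long step}

\begin{lemma}\label{lem:competitor}
For $d\ge3$, uniformly in $n^d-n^{d-1}\le N\le n^d$,
\[
\log(NM_N)\ge IN-\kappa\sigma(Q_n)+\Phi(Q_n)-o(n^{d-2}).
\]
\end{lemma}

\begin{proof}
Let $G=[n+j]\times[n-j]\times[n]^{d-3}$ and $X=G\times[n]$, where $j\ge0$ is least with $|X|\le N$. Then $j=O(\sqrt n)$ and $r=N-|X|=O(n^{d-3/2})$. Also $\sigma(X)=\sigma(Q_n)-(d-2)j^2n^{d-3}\le\sigma(Q_n)$. By Lemma~\ref{lem:box},
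\[
q(X)\ge I|X|-\kappa\sigma(Q_n)+\Phi(Q_n)-o(n^{d-2}).
\]
It remains to add $r$ vertices and gain $Ir-o(n^{d-2})$.

Put $s=\lfloor r^{1/(d-1)}\rfloor=o(n)$. Let $W=[s]^{d-1}\times\{n+1\}$, and let $Y$ be the rest of the layer $G\times\{n+1\}$. The set $X\cup Y$ is centered, and it has no missing lines in the box $R=G\times[n+1]$. Theorem~\ref{thm:notch} gives $q(R)-q(X\cup Y)\ge Is^{d-1}$.

Let $R'$ be the graph $R$ without the edges between $W$ and $Y$. There are at most $ds^{d-2}$ such edges, and the ends of each are at distance three in $R'$. Hence $q(R')\ge q(R)-Cs^{d-2}$. Apply Lemma~\ref{lem:submodular} to $R'$ and let $\mu\downarrow0$:
\[
q(X\cup W)-q(X)\ge q(R')-q(X\cup Y)\ge Is^{d-1}-Cs^{d-2}.
\]
Only $r-s^{d-1}=o(n^{d-2})$ vertices remain. Adding them in any connected way does not decrease $q$.
\end{proof}

\subsection{Every isoperimetric set has a long step}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
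Write $N=n^d-xn^{d-1}$ with $\varepsilon\le x\le2\varepsilon$. The constants $C$ and $c$ below do not depend on $\varepsilon$. We take $\varepsilon$ small and then $n$ large.

Let $S$ be isoperimetric. By Lemma~\ref{lem:centered}, it is centered at some point $o$. By \eqref{eq:profile}, it satisfies the hypothesis of Lemma~\ref{lem:approx} with $\delta=3\varepsilon$. Let $R$ be the resulting box, and put $S_0=S\cap R$, $A=R\setminus S$, and $B=S\setminus R$. Let $\ell$ be the number of missing lines. Then
\begin{equation}\label{eq:sizes}
|A|,|B|\le C\varepsilon n^{d-1},\qquad\ell\le C\varepsilon n^{d-2}.
\end{equation}

\emph{The part outside the box is negligible.} By \eqref{eq:outside} and \eqref{eq:profile},
\[
|B|^\gamma\le\sigma_d(N)-\sigma_d(N-|B|)\le C|B|/n+Cn^{d-3}.
\]
For small $\varepsilon$, the term $C|B|/n$ is at most $|B|^\gamma/2$. Therefore $|B|\le Cn^{d-2-1/(d-2)}$.

Build $S$ from $S_0$ by adding the vertices of $B$ in order of distance from $o$. The set stays connected, and each addition changes $q$ by $O(\log n)$ and $\sigma$ by $O(1)$. Hence
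\begin{equation}\label{eq:dropB}
\Phi(S)=\Phi(S_0)+o(n^{d-2}),\qquad\sigma(S)=\sigma(S_0)+o(n^{d-2}).
\end{equation}

\emph{There are many missing lines.} Since $\sigma(R)=\sigma(S_0)+\ell$, the left side of \eqref{eq:sidesum} is $O(\varepsilon n^{d-1})$. The integer $\sum_ia_i$ in that identity must therefore be zero. As $|R|-n^d=|A|-|B|-xn^{d-1}$, the identity becomes
\[
\sigma(R)=dn^{d-1}-(d-2)xn^{d-2}+(d-2)|A|/n+o(n^{d-2}).
\]
Subtract \eqref{eq:profile} and use $g(x)\ge(d-2)x+x^2/4$. For large $n$ this gives
\begin{equation}\label{eq:manylines}
\ell>(d-2)|A|/n.
\end{equation}
In particular $\ell>0$, so $A\ne\varnothing$.

\emph{Missing lines force step edges.} Put $\rho=\lfloor n/(4d)\rfloor$. Call a coordinate of a point of $R$ \emph{deep} if it is at distance at least $\rho$ from both ends of its range. On each missing line, the coordinate along the line is deep at $(1-1/d)n$ or more points. By \eqref{eq:manylines}, the total number of deep coordinates of points of $A$ is at least
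\[
(1-1/d)n\ell>(d-3)|A|.
\]
So some $y\in A$ has at least $d-2$ deep coordinates. Relabel the axes so that these include the first $d-2$.

Moving a coordinate of a point of $A$ away from the corresponding coordinate of $o$ keeps the point outside $S$. Hence $A$ meets at least $\rho^{d-2}$ of the two-dimensional sections of $R$ parallel to the last two axes. At most $\ell$ of these sections contain a missing line. By \eqref{eq:sizes}, if $\varepsilon$ is small enough, at least $\rho^{d-2}/2$ sections meet $A$ and contain no missing line.

Consider one such section, and view direction $d$ as vertical. Each of its columns meets $S_0$, so its row at height $o_d$ lies entirely in $S_0$. Moving a point of $A$ away from $o$ shows that a corner of the section lies in $A$. The row through this corner is thus a top or bottom row, at a height different from $o_d$. That row also meets $S_0$, so it contains an edge between $S_0$ and $A$. By \eqref{eq:sizes}, every layer of $S_0$ has at least two vertices, so this is a step edge. Different sections give different edges, and therefore
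\[
\st(S_0)\ge\rho^{d-2}/2\ge cn^{d-2}.
\]

\emph{Conclusion.} Combine Theorem~\ref{thm:notch}, Lemma~\ref{lem:box}, \eqref{eq:sizes}, and \eqref{eq:dropB}:
\[
\Phi(S)\le\Phi(Q_n)-\bigl(c_0c-C\varepsilon-o(1)\bigr)n^{d-2}.
\]
By \eqref{eq:profile}, $\sigma(S)\ge\sigma(Q_n)-C\varepsilon n^{d-2}$. Lemma~\ref{lem:competitor} then gives
\[
\log M_N-\log\tau(S)=\log(NM_N)-q(S)\ge\bigl(c_0c-C\varepsilon-o(1)\bigr)n^{d-2}.
\]
Fixing $\varepsilon$ small enough proves the inequality.

Finally, about $\varepsilon n^{d-1}$ of the roughly $dn^{d-1}$ integers between $(n-1)^d$ and $n^d$ lie in the stated range. This gives density $\varepsilon/d$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

For $d\ge3$, the boundary and the steps of a nearly cubical set affect its logarithmic tree count at the same order $n^{d-2}$. At volume $n^d$ both favor the cube. Just below that volume they compete, and the steps can decide the outcome.

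\paragraph{Sets with overhangs.}
Lemma~\ref{lem:sweep} requires the layers to shrink away from a central one. In the edge-isoperimetric problem this can be arranged by compression, but we have no corresponding reduction for $\tau$. The natural next target is the following form of Theorem~\ref{thm:surface}, in which $\pi_i$ deletes the $i$th coordinate.

\begin{conjecture}
For $d\ge3$, every finite connected $S\subset\Z^d$ with $|S|\ge2$ satisfies
\[
\log\tau(S)\le I|S|-\kappa\sum_{i=1}^d|\pi_iS|+O(\log|S|).
\]
\end{conjecture}

\paragraph{The size of the boundary excess.}
Theorem~\ref{thm:failure} shows that maximizers have more than the least possible boundary, but does not say how much more. The set built in Lemma~\ref{lem:competitor} has an excess of order $N^{1-2/d}$ at the volumes in that theorem, and its sides differ by order $N^{1/(2d)}$. We expect the maximizers to share both features at these volumes, but have not proved it.

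\begin{thebibliography}{99}

\bibitem{AL}
G.~Agnarsson and K.~Lauria.
Extremal subgraphs of the $d$-dimensional grid graph.
arXiv:1302.6517, 2013.

\bibitem{AB}
R.~Ahlswede and S.~L. Bezrukov.
Edge isoperimetric theorems for integer point arrays.
\emph{Appl. Math. Lett.}, 8(2):75--80, 1995.

\bibitem{AC}
L.~Alonso and R.~Cerf.
The three dimensional polyominoes of minimal area.
\emph{Electron. J. Combin.}, 3(1):R27, 1996.

\bibitem{BP}
R.~Burton and R.~Pemantle.
Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances.
\emph{Ann. Probab.}, 21:1329--1371, 1993.

\bibitem{EFKY}
D.~Ellis, E.~Friedgut, G.~Kindler, and A.~Yehudayoff.
Geometric stability via information theory.
\emph{Discrete Anal.}, 2016:10.

\bibitem{Kenyon}
R.~Kenyon.
The asymptotic determinant of the discrete Laplacian.
\emph{Acta Math.}, 185:239--286, 2000.

\bibitem{Kroger}
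P.~Kr\"oger.
Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space.
\emph{J. Funct. Anal.}, 106:353--357, 1992.

\bibitem{LW}
L.~H. Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem{PT}
A.~D. Procaccia and J.~Tucker-Foltz.
Compact redistricting plans have many spanning trees.
In \emph{Proceedings of SODA}, 2022.

\bibitem{Tapp}
K.~Tapp.
Spanning tree bounds for grid graphs.
\emph{Electron. J. Combin.}, 31(1):P1.26, 2024.

\bibitem{ZhangProducts}
J.~Zhang.
Extremal spanning trees in product grid graphs.
arXiv:2606.24016, 2026.

\bibitem{ZhangPlane}
J.~Zhang.
Spanning-tree maximization forces isoperimetry in the square lattice.
arXiv:2605.23773, 2026.

\end{thebibliography}

\end{document}
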